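\documentclass[11pt,oneside]{amsart}
\calclayout

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\title{A short proof of Tao's extension theorem for quasimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\begin{abstract}
    Tao proved that a controlled antisymmetric quasimorphism on a subgroup extends to the ambient group when the relative Cayley graph is hyperbolic. We give a short proof of this theorem, including the bound on the defect, directly from the definition of hyperbolicity. It uses no relative presentations, isoperimetric inequalities or quasi-geodesics. The proof also shows that control is needed only on cycles of bounded length, and it gives explicit constants.
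\end{abstract}

\maketitle

\section{Introduction}

    A \emph{quasimorphism} on a group $G$ is a map $\varphi:G\to\R$ with finite \emph{defect}
    \[D(\varphi):=\sup_{g,h\in G}|\varphi(g)+\varphi(h)-\varphi(gh)|.\]
    It is \emph{antisymmetric} if $\varphi(g^{-1})=-\varphi(g)$ for all $g$, and $Q_{as}(G)$ denotes the space of antisymmetric quasimorphisms. The following problem arises in the study of bounded cohomology and stable commutator length.

    \begin{que}
        Which quasimorphisms on a subgroup $K<G$ are restrictions of quasimorphisms on $G$?
    \end{que}

    Hull and Osin \cite{HO13} showed that every element of $Q_{as}(K)$ is such a restriction when $K$ is hyperbolically embedded. Tao found a criterion that contains this statement and also covers many normal subgroups. Let $X\subset G$ be a symmetric set that generates $G$ together with $K$, and let $\Gamma(G,K\sqcup X)$ be the corresponding Cayley graph. Informally, $\varphi$ is $(G,X)$-\emph{controlled} if, for each $n$, it is bounded on the elements of $K$ obtained by deleting the $X$-letters from relations of length at most $n$ (see Definition \ref{DefControl}).

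    \begin{thm}[{\cite[Theorem 1.3]{Tao25}}]\label{MainThm}
        Suppose that $\Gamma(G,K\sqcup X)$ is $\delta$-hyperbolic, where $\delta\ge0$. Then every $(G,X)$-controlled $\varphi\in Q_{as}(K)$ has an extension $\Phi\in Q_{as}(G)$. If the control is linear with constant $C_0>0$, then $D(\Phi)\le MC_0+MD(\varphi)$ for a constant $M$ that depends on $\delta$ alone.
    \end{thm}

    Tao applied this theorem to hyperbolic quotients and to Dehn fillings, and used it to answer a question of Fournier-Facio, Mangioni, and Sisto \cite{FMS25} on quotients of mapping class groups.

    The purpose of this paper is to give a simpler proof of Theorem \ref{MainThm}. We derive it from the following statement, in which the subgroup no longer appears. Hyperbolicity is understood in the sense of Gromov's inequality (\ref{Hyp}), and generating sets may be infinite.

    \begin{thm}\label{LocalThm}
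        Let $S\subset G-\{1\}$ be a symmetric generating set such that $\Gamma(G,S)$ is $\delta$-hyperbolic for an integer $\delta\ge1$. Let $C\ge0$, and let $w:S\to\R$ satisfy $w(s^{-1})=-w(s)$ and
        \begin{align}\label{Short}
            |w(s_1)+\dots+w(s_n)|\le C\quad\text{whenever } s_1\cdots s_n=1 \text{ and } n\le20\delta.
        \end{align}
        Then $w$ extends to some $\Phi\in Q_{as}(G)$ with $D(\Phi)\le20\delta C$.
    \end{thm}

    To construct $\Phi$, we add a multiple of the length of a path to its weight, minimize this cost over paths with given endpoints, and antisymmetrize. This construction is due to Neumann and Reeves \cite{NR97}, who were inspired by Epstein and Fujiwara \cite{EF97}. Bounding the defect by cancellation at the center of a triangle also appears in \cite[Proposition 3.4]{NR97}. Tao uses both ideas, and so do we.

    The simplification lies in the analysis of the construction. Following the pattern of \cite{NR97}, the proof in \cite{Tao25} has three stages. First, control is upgraded to linear control, by means of a relative presentation with a linear isoperimetric function \cite[Lemma 4.9]{DGO17}. Second, linear control is used to show that almost minimal paths are quasi-geodesics. Third, the Morse lemma is applied to these paths.

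    We replace the three stages by one observation. If the penalty per edge is the constant $C$ of (\ref{Short}), then a step of Dehn's shortening algorithm never raises the cost. Hence only local geodesics need to be considered. The two facts about local geodesics that we need are classical in substance (see \cite{Gro87} and \cite[Theorem III.H.1.13]{BH99}), and we prove each in a few lines. In addition, we sum $\varphi$ over the $K$-letters of a path, whereas Tao evaluates $\varphi$ on their product. This makes the cost exactly additive, as it is in \cite{NR97}, so cutting and joining paths produces no error terms.

\subsection*{Structure of the paper}
    Section \ref{Pre} fixes notation for paths and Gromov products. Section \ref{SecControl} checks that a controlled quasimorphism gives a function satisfying (\ref{Short}). Section \ref{SecProof} proves Theorems \ref{LocalThm} and \ref{MainThm}.

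\section{Preliminaries}\label{Pre}

\subsection{Paths}
    Let $S\subset G-\{1\}$ be a symmetric generating set, with word metric $d$. A \emph{path} in $\Gamma(G,S)$ is a sequence $\gamma=(v_0,\dots,v_n)$ in $G$ with $v_{i-1}^{-1}v_i\in S$ for $1\le i\le n$. Its length is $l(\gamma):=n\ge 0$, and it is a \emph{geodesic} if $d(v_0,v_n)=n$. We write $\gamma^{-1}$ for the reversed path and $\alpha\beta$ for a concatenation.

\subsection{Hyperbolicity}
    The \emph{Gromov product} of $x,y\in G$ at $v\in G$ is
    \[(x|y)_v:=\tfrac12\bigl(d(x,v)+d(y,v)-d(x,y)\bigr).\]
    It vanishes if $v$ lies on a geodesic from $x$ to $y$, and it changes by at most $1$ when $v$ moves along an edge. The definition and the triangle inequality also give
    \begin{align}\label{Basic}
        0\le(x|y)_v\le d(x,v)=(x|x)_v,\qquad (x|u)_v+(x|v)_u=d(u,v).
    \end{align}
    We call $\Gamma(G,S)$ \emph{$\delta$-hyperbolic} if
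    \begin{align}\label{Hyp}
        (x|y)_v\ge\min\{(x|z)_v,(z|y)_v\}-\delta\quad\text{for all }x,y,z,v\in G.
    \end{align}
    The other usual definitions, such as slimness of triangles, give (\ref{Hyp}) with a constant depending only on the original one \cite[Propositions III.H.1.17 and III.H.1.22]{BH99}. Thus Theorem \ref{MainThm} does not depend on the choice of definition. Since (\ref{Hyp}) remains true when $\delta$ increases, we assume from now on that $\delta$ is a positive integer.

\section{Controlled quasimorphisms}\label{SecControl}

    Let $G$, $K$ and $X$ be as in the introduction, and let $F(X)$ be the free group on $X$. Denote by $\theta:K*F(X)\to G$ the evaluation map, and by $\eta:K*F(X)\to K$ the retraction that kills $X$. Let $|a|$ be the word length of $a\in K*F(X)$ with respect to $K\sqcup X$.

    \begin{defn}[{\cite[Definition 3.1]{Tao25}}]\label{DefControl}
        A quasimorphism $\varphi$ on $K$ is $(G,X)$-\emph{controlled} if there is a function $f:\N\to\R$ such that $|\varphi(\eta(a))|\le f(n)$ whenever $a\in\ker(\theta)$ and $|a|\le n$. The control is \emph{linear with constant} $C_0$ if one can take $f(n)=C_0n+C_0$.
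    \end{defn}

    Put $S:=(K\cup X)-\{1\}\subset G$. The graphs $\Gamma(G,S)$ and $\Gamma(G,K\sqcup X)$ differ only by loops and multiple edges, so they induce the same metric on $G$. Given $\varphi\in Q_{as}(K)$, define $w:S\to\R$ by
    \begin{align}\label{Weight}
        w(s):=\begin{cases}\varphi(s)&\text{if }s\in K,\\ 0&\text{if }s\notin K.\end{cases}
    \end{align}
    Then $w(s^{-1})=-w(s)$ for all $s\in S$.

    \begin{lem}\label{ControlShort}
        If $\varphi$ is $(G,X)$-controlled by $f$, then $w$ satisfies \textup{(\ref{Short})} with $C=f(20\delta)+20\delta D(\varphi)$.
    \end{lem}

    \begin{proof}
        Let $s_1\cdots s_n=1$ with $n\le20\delta$, and let $k_1,\dots,k_m$ be those $s_i$ that lie in $K$, in order. Reading the other $s_i$ as $X$-letters, we obtain $a\in\ker(\theta)$ with $|a|\le20\delta$ and $\eta(a)=k_1\cdots k_m$. Hence
        \[\Bigl|\sum_{i=1}^n w(s_i)\Bigr|=\Bigl|\sum_{j=1}^m\varphi(k_j)\Bigr|\le|\varphi(\eta(a))|+mD(\varphi)\le C.\qedhere\]
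    \end{proof}

\section{Extending controlled quasimorphisms}\label{SecProof}

    Let $S$, $\delta$, $w$ and $C$ be as in Theorem \ref{LocalThm}. Define the \emph{weight} and the \emph{cost} of a path $\gamma=(v_0,\dots,v_n)$ by
    \[w(\gamma):=\sum_{i=1}^n w(v_{i-1}^{-1}v_i),\qquad c(\gamma):=w(\gamma)+C\,l(\gamma).\]
    Both are additive under concatenation and invariant under left translation. Since $w(\gamma^{-1})=-w(\gamma)$, a round trip has cost
    \begin{align}\label{RoundTrip}
        c(\gamma\gamma^{-1})=2C\,l(\gamma).
    \end{align}
    For $x,y\in G$, let
    \[\rho(x,y):=\inf\{c(\gamma)\mid\gamma\text{ is a path from }x\text{ to }y\}.\]
    We will see that $\rho$ is finite and that $g\mapsto\frac12(\rho(1,g)-\rho(g,1))$ is the required extension.

\subsection{Auxiliary lemmata}
    Call a path a \emph{local geodesic} if all its subpaths of length at most $10\delta$ are geodesics. The two lemmata of this subsection concern only the metric.

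    \begin{lem}\label{Straight}
        Let $\gamma$ be a local geodesic from $x$ to $y$. Then $(x|y)_v\le2\delta$ for every vertex $v$ of $\gamma$. If $d(x,y)\le1$, then $\gamma$ is a geodesic.
    \end{lem}

    \begin{proof}
        We use induction on $l(\gamma)$. Suppose that $(x|y)_v>2\delta$. Then $v\ne x,y$, so $v$ cuts $\gamma$ into two shorter local geodesics. Walk from $v$ backwards along $\gamma$ for $5\delta$ steps, stopping early if $\gamma$ runs out, and call the resulting vertex $x'$. Define $y'$ in the same way by walking forwards.

        If $x'=x$, then $(x|x')_v\ge(x|y)_v$ by (\ref{Basic}). Otherwise $d(x',v)=5\delta$, and (\ref{Basic}) and the induction hypothesis give
        \[(x|x')_v=5\delta-(x|v)_{x'}\ge3\delta.\]
        In both cases $(x|x')_v>2\delta$. Likewise $(y|y')_v>2\delta$. Applying (\ref{Hyp}) twice, we get
        \[(x'|y')_v\ge\min\{(x'|x)_v,\,(x|y)_v,\,(y|y')_v\}-2\delta>0.\]
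        This is impossible, because the subpath from $x'$ to $y'$ is a geodesic through $v$.

        If $d(x,y)\le1$, then every vertex $v$ of $\gamma$ satisfies $d(x,v)=(y|x)_v+(y|v)_x\le2\delta+1<10\delta$. So $\gamma$ has no initial subpath of length $10\delta$, and hence it is a geodesic.
    \end{proof}

    \begin{lem}\label{Center}
        In a triangle whose sides are local geodesics, one can choose a vertex on each side so that the three chosen vertices are pairwise within distance $10\delta$.
    \end{lem}

    \begin{proof}
        Let $x,y,z$ be the corners. Call $v\in G$ a \emph{center} if $(x|y)_v$, $(y|z)_v$ and $(x|z)_v$ are all at most $4\delta$.

        On the side from $x$ to $y$, let $v$ be the first vertex with $(y|z)_v\le3\delta$. It exists because $(y|z)_y=0$. If $v=x$, then $(x|z)_v=0$. Otherwise the preceding vertex $u$ has $(y|z)_u>3\delta$, while $(x|y)_u\le2\delta$ by Lemma \ref{Straight}. Then (\ref{Hyp}) forces $(x|z)_u\le3\delta$, so $(x|z)_v\le3\delta+1\le4\delta$. Since also $(x|y)_v\le 2\delta$, the vertex $v$ is a center. By symmetry, every side contains a center.

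        Now let $p$ and $q$ be centers. By (\ref{Hyp}), at most one of the three corners $t$ has $(t|q)_p>5\delta$, and at most one has $(t|p)_q>5\delta$. For a remaining corner $t$, we obtain $d(p,q)=(t|q)_p+(t|p)_q\le10\delta$.
    \end{proof}

\subsection{Costs in the Cayley graph}
    The next lemma is the key step, and the only place where (\ref{Short}) is used.

    \begin{lem}\label{Shorten}
        The infimum defining $\rho(x,y)$ is unchanged if it is taken over local geodesics only. Moreover, $\rho$ is finite, and $\rho(1,s)=w(s)+C$ for all $s\in S$.
    \end{lem}

    \begin{proof}
        Suppose that a path has a non-geodesic subpath $\alpha$ with $l(\alpha)\le10\delta$. Replace $\alpha$ by a geodesic $\beta$ with the same endpoints. The closed path $\beta\alpha^{-1}$ has length at most $20\delta$, so (\ref{Short}) gives
        \[c(\beta)-c(\alpha)=w(\beta\alpha^{-1})-C\bigl(l(\alpha)-l(\beta)\bigr)\le C-C=0.\]
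        Thus the path becomes shorter and its cost does not increase. After finitely many replacements it is a local geodesic, which proves the first claim.

        By Lemma \ref{Straight}, the only local geodesic from $x$ to $x$ is $(x)$, and the only one from $1$ to $s$ is $(1,s)$. Hence $\rho(x,x)=0$ and $\rho(1,s)=w(s)+C$. Finally, fix a path $\sigma$ from $y$ to $x$. Every path $\gamma$ from $x$ to $y$ satisfies $c(\gamma)+c(\sigma)\ge\rho(x,x)=0$, so $\rho(x,y)\ge-c(\sigma)>-\infty$.
    \end{proof}

    \begin{proof}[Proof of Theorem \ref{LocalThm}]
        Set
        \[\Phi(g):=\tfrac12\bigl(\rho(1,g)-\rho(g,1)\bigr).\]
        Left invariance gives $\rho(g,1)=\rho(1,g^{-1})$. So $\Phi$ is antisymmetric, and $\Phi|_S=w$ by Lemma \ref{Shorten}. Write $P(x,y,z):=\rho(x,y)+\rho(y,z)+\rho(z,x)$. Again by left invariance,
        \[\Phi(g)+\Phi(h)-\Phi(gh)=\tfrac12\bigl(P(1,g,gh)-P(1,gh,g)\bigr).\]
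        It therefore suffices to show that
        \begin{align}\label{Reverse}
            P(x,z,y)\le P(x,y,z)+40\delta C\quad\text{for all }x,y,z\in G,
        \end{align}
        since exchanging $y$ and $z$ gives the opposite bound.

        Take any local geodesics from $x$ to $y$, from $y$ to $z$ and from $z$ to $x$, and let $T$ be their total cost. By Lemma \ref{Center}, some vertex $p$ of the first lies within distance $10\delta$ of the other two. Insert into each of these two a shortest round trip to $p$. By (\ref{RoundTrip}), the total cost is now at most $T+40\delta C$, and the three paths have the form
        \[x\to p\to y,\qquad y\to p\to z,\qquad z\to p\to x.\]
        Cut them at $p$. The same six pieces, each in its original direction, can be joined as
        \[x\to p\to z,\qquad z\to p\to y,\qquad y\to p\to x.\]
        Hence $P(x,z,y)\le T+40\delta C$. By Lemma \ref{Shorten}, the infimum of the possible values of $T$ is $P(x,y,z)$. This proves (\ref{Reverse}).
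    \end{proof}

    \begin{proof}[Proof of Theorem \ref{MainThm}]
        Let $\varphi$ be $(G,X)$-controlled by $f$, and put $N:=20\delta$, with $\delta$ normalized as in Section \ref{Pre}. By Lemma \ref{ControlShort} and Theorem \ref{LocalThm}, the function (\ref{Weight}) extends to $\Phi\in Q_{as}(G)$ with
        \[D(\Phi)\le Nf(N)+N^2D(\varphi).\]
        We have $\Phi=\varphi$ on $K-\{1\}$ by construction, and $\Phi(1)=0=\varphi(1)$ by antisymmetry. If $f(n)=C_0n+C_0$, then $D(\Phi)\le MC_0+MD(\varphi)$ with $M=N(N+1)$.
    \end{proof}

\begin{thebibliography}{DGO17}

\bibitem[BH99]{BH99}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren der mathematischen Wissenschaften, vol.~319, Springer, 1999.

\bibitem[DGO17]{DGO17}
F.~Dahmani, V.~Guirardel, and D.~Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017), no.~1156.

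\bibitem[EF97]{EF97}
D.~B.~A. Epstein and K.~Fujiwara, \emph{The second bounded cohomology of word-hyperbolic groups}, Topology \textbf{36} (1997), 1275--1289.

\bibitem[FMS25]{FMS25}
F.~Fournier-Facio, G.~Mangioni, and A.~Sisto, \emph{Bounded cohomology, quotient extensions, and hierarchical hyperbolicity}, arXiv:2505.20462, 2025.

\bibitem[Gro87]{Gro87}
M.~Gromov, \emph{Hyperbolic groups}, Essays in group theory, Math. Sci. Res. Inst. Publ., vol.~8, Springer, 1987, 75--263.

\bibitem[HO13]{HO13}
M.~Hull and D.~Osin, \emph{Induced quasicocycles on groups with hyperbolically embedded subgroups}, Algebr. Geom. Topol. \textbf{13} (2013), 2635--2665.

\bibitem[NR97]{NR97}
W.~D. Neumann and L.~Reeves, \emph{Central extensions of word hyperbolic groups}, Ann. of Math. (2) \textbf{145} (1997), 183--192.

\bibitem[Tao25]{Tao25}
B.~Tao, \emph{An extension theorem for quasimorphisms}, arXiv:2511.21306, 2025.

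\end{thebibliography}
\end{document}
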